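\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{A Short Derivation of the Full Asymptotic Expansion of the
Voltage Potential Perturbed by a Small Conductivity Inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansion to all orders, due to Ammari and Kang,
of the boundary voltage of a conductor containing a small inhomogeneity. The
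potential is constructed from one whole-space energy estimate and one geometric
series. The argument treats Lipschitz inhomogeneities of all conductivities,
zero and infinity included, at the same time. It also shows that the expansion
converges, with constants independent of the shape and of the conductivity.
\end{abstract}

\noindent{\footnotesize Mathematics subject classification (MSC2020): 35B30, 35C20, 35J25}

\noindent{\footnotesize Short title: Full expansion for a small inhomogeneity}

\section{Introduction}

Consider a conductor of conductivity $1$ occupying a bounded Lipschitz domain
$\Om\subset\RR^d$, $d\ge2$, with connected boundary and outward normal $\nu$.
We place in it an inhomogeneity $D=z+\ep B$ of conductivity $k\in[0,\infty]$,
$k\ne1$. Here $B$ is a bounded Lipschitz domain containing the origin, and
$\operatorname{dist}(z,\p\Om)\ge2c_0>0$. After a change of the unit in which
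$\ep$ is measured, we may suppose that $\overline B$ lies in the open unit
ball. Write $\gamma_\ep$ for the function equal to $k$ in $D$ and to $1$
elsewhere. A current $g\in L^2(\p\Om)$ of mean zero produces the potential
$u_\ep$ given by
\begin{equation}\label{u}
\nabla\cdot\gamma_\ep\nabla u_\ep=0\ \text{ in }\Om,\qquad
\p_\nu u_\ep=g\ \text{ on }\p\Om,\qquad \int_{\p\Om}u_\ep\,d\sigma=0 .
\end{equation}
Without the inhomogeneity it produces the background potential $U$:
\begin{equation}\label{U}
\Delta U=0\ \text{ in }\Om,\qquad
\p_\nu U=g\ \text{ on }\p\Om,\qquad \int_{\p\Om}U\,d\sigma=0 .
\end{equation}

Equations are understood in the weak $H^1$ sense. When $k=\infty$, solutions
and test functions are required to be constant on the inhomogeneity, and
$\infty\cdot0=0$. We call a function \emph{admissible} if it meets this
requirement, which is void for finite $k$. In all cases (\ref{u}) determines
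$u_\ep$ uniquely near $\p\Om$.

Our purpose is to give a simple proof of the following theorem.

\begin{thm}\label{main}
There is a constant $C$, depending only on $\Om$ and $c_0$, such that for
$0<\ep<1/C$, every $n\ge1$ and every $x\in\p\Om$,
\begin{equation}\label{final}
\begin{split}
(u_\ep-U)(x)={}&-\ep^{d-2}\sum_{|i|=1}^{n}\ \sum_{|j|=1}^{n-|i|+1}
\frac{\ep^{|i|+|j|}}{j!}\,M_{ij}\,\p_z^jN(x,z)\\
&\times\Bigl(\Bigl(I+\sum_{p=1}^{n+2-|i|-|j|-d}\ep^{d+p-1}\Qcal_p\Bigr)
\bigl(\p^lU(z)\bigr)_{|l|\le n}\Bigr)_i+E_n(x),
\end{split}
\end{equation}
where
\[
|E_n(x)|\le(C\ep)^{d+n}\|g\|_{L^2(\p\Om)}.
\]
Here $N$ is the Neumann function of $\Om$, the $M_{ij}$ are the generalized
polarization tensors (\ref{M}), and the matrices $\Qcal_p$ are given by
(\ref{Q}).
\end{thm}

For $d=2,3$ and with remainder $O(\ep^{d+n})\|g\|_{L^2(\p\Om)}$, this is the
main theorem of Ammari and Kang \cite[Theorem 1.1]{AK03}. The form of the
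bound above says in addition that the expansion converges for small $\ep$,
uniformly in $B$ and $k$. Such uniformity is useful in electrical impedance
tomography, where $B$ and $k$ are the unknowns.

The first term of (\ref{final}) was found by Friedman and Vogelius \cite{FV89}
and by Cedio-Fengya, Moskow and Vogelius \cite{CMV98}. Nguyen and Vogelius
\cite{NV09} showed that it is valid uniformly in the conductivity, and Ammari,
Griesmaier and Hanke \cite{AGH07} gave another derivation for insulating
inhomogeneities. Bal and Pinaud \cite{BP08} allow variable conductivities and
reach the remainder $O(\ep^{2d})$; for higher orders they refer to the layer
potential method. The only earlier proof of (\ref{final}) to all orders that we
know is the one in \cite{AK03}, presented again in \cite{AK04}.

That proof starts from the unknown solution. It splits $u_\ep$ into a harmonic
part $H$ and a single layer potential, following Kang and Seo \cite{KS96},
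and bounds $H$ by a Rellich identity. It then passes to the Neumann function
through integral equations on $\p\Om$, and expands with the help of the $L^2$
bound for the resolvent of the Neumann--Poincar\'e operator. Finally it
eliminates $H$ by means of a truncated linear system.

We start instead from an exact version of that last system,
$(I+T^\ep)H=U$, and use it to \emph{define} $H$. The operator $T^\ep$ has norm
$O(\ep^d)$ by the Poincar\'e inequality on a spherical shell, and a few lines
show that $H$ yields the solution of (\ref{u}). Formula (\ref{final}) is then a
partial sum of a power series. No decomposition theorem, a priori estimate for
$u_\ep$, integral equation on $\p\Om$ or singular integral estimate enters the
construction or the error bound. Layer potentials occur only in Section 3,
because the coefficients in (\ref{final}) are defined through them.

Several of the ideas are borrowed. The geometric series is the classical
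method of reflections. Convergent expansions for small holes are the subject of
the approach of Lanza de Cristoforis \cite{L08}, which rests on boundary
integral equations; see also \cite{FA22}. Closest in spirit to our argument is
the work of Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM24}, who replace
layer potentials by cut-off functions and invert a two-scale system by a
Neumann series. They treat Dirichlet problems near a conical point, and their
setting excludes interior holes and pure Neumann conditions. Cutting off the
incident field so that the obstacle becomes a ``black box'' is a standard device
in scattering theory \cite{SZ91}. Polarization tensors are viewed as a bilinear
form on harmonic functions in, for example, \cite{CKN11,ADKL12}.

Section 2 constructs the response of the inhomogeneity to a harmonic function
and gives an exact formula for $u_\ep$. Section 3 relates this response to the
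generalized polarization tensors. Section 4 expands the exact formula and
proves Theorem \ref{main}.

\section{Response Potentials for the Laplacian}

From now on $z=0$. Let $V_r=\{|y|<r\}$, and let $X_r$ be the Banach space of
bounded harmonic functions in $V_r$, with the supremum norm $\|\cdot\|_r$. We
abbreviate $X=X_{c_0}$ and $\|\cdot\|=\|\cdot\|_{c_0}$. Constants $C$ may change
from line to line and depend only on $\Om$ (hence on $d$) and $c_0$. The
fundamental solution $\Gamma$ is normalized by $\Delta\Gamma=\delta_0$; it is
$\frac1{2\pi}\ln|x|$ for $d=2$ and a multiple of $|x|^{2-d}$ for $d\ge3$.

The Neumann function satisfies
\begin{equation}\label{N}
\Delta_xN(x,y)=-\delta_y,\qquad
\p_{\nu_x}N(x,y)=-\frac1{|\p\Om|},\qquad
\int_{\p\Om}N(x,y)\,d\sigma(x)=0 .
\end{equation}
Its regular part is
\[
R(x,y)=N(x,y)+\Gamma(x-y).
\]
Thus $R(\cdot,y)$ is harmonic in $\Om$. Its Neumann data and its boundary mean
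are bounded, smooth and harmonic as functions of $y\in V_{c_0}$.

To give $N$ pointwise values on $\p\Om$ we use a standard fact
\cite[Proposition 3.6]{N11}: a harmonic function $w\in H^1(\Om)$ with bounded
Neumann data is continuous on $\overline\Om$, and
$\sup|w|\le C(\|w\|_{L^2(\Om)}+\|\p_\nu w\|_{L^\infty(\p\Om)})$. It follows that
$R$ is bounded on $\overline\Om\times V_{c_0}$, continuous in $x$ and harmonic
in $y$. Together with the energy estimate for (\ref{U}) and the mean value
property, this gives
\begin{equation}\label{bounds}
\sup_{x\in\overline\Om}\|R(x,\cdot)\|\le C,\qquad
\sup_{x\in\p\Om}\|N(x,\cdot)\|\le C,\qquad
\|U\|\le C\|g\|_{L^2(\p\Om)}.
\end{equation}

We first place the inhomogeneity, at unit scale, in the whole space. Let
$\gamma$ equal $k$ in $B$ and $1$ elsewhere. Fix $\chi\in C_c^\infty(V_2)$ with
$\chi=1$ near $\overline{V_1}$.

\begin{lem}\label{response}
For each $h\in X_3$ there is a function $s\in H^1_{\rm loc}(\RR^d)$, harmonic
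outside $\overline B$ and $O(|y|^{1-d})$ at infinity, such that
$\nabla\cdot\gamma\nabla(h+s)=0$ in $V_3$. It is unique outside $V_1$. The
formula
\begin{equation}\label{m}
m(h,f)=\langle\Delta s,f\rangle=\int s\,\Delta(\chi f)\,dy
\end{equation}
defines a bilinear form on $X_3$, and
\begin{gather}
|m(h,f)|\le C\|h\|_3\|f\|_3,\qquad m(h,1)=m(1,f)=0,\label{mbound}\\
s(x)=m\bigl(h,\Gamma(x-\cdot)\bigr)\quad\text{for }|x|>3.\label{far}
\end{gather}
\end{lem}

\pf For $f\in X_3$ the function $\Delta(\chi f)$ is supported in the shell
$A=\{1<|y|<2\}$, has integral zero, and is bounded by $C\|f\|_3$. The
Poincar\'e inequality on $A$ therefore gives
\begin{equation}\label{P}
\Bigl|\int\psi\,\Delta(\chi f)\Bigr|\le C\|f\|_3\|\nabla\psi\|_{L^2(A)}
\quad\text{for all }\psi\in H^1(A).
\end{equation}
The admissible functions $\psi\in H^1_{\rm loc}(\RR^d)$ of finite energy
$\int\gamma|\nabla\psi|^2$, modulo those of zero energy, form a Hilbert space.
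Since $\gamma=1$ on $A$, (\ref{P}) and the Riesz representation theorem give an
element $v$ of this space with
\begin{equation}\label{v}
\int\gamma\nabla v\cdot\nabla\psi=-\int\psi\,\Delta(\chi h)
\quad\text{for all }\psi,\qquad \|\nabla v\|_{L^2(A)}\le C\|h\|_3 .
\end{equation}
Put $s=v-\chi h$, which is harmonic outside $\overline B$. The function
$(1-\chi)h$ vanishes near $\overline B$ and has Laplacian $-\Delta(\chi h)$.
Hence $h+s=v+(1-\chi)h$ solves the equation in $V_3$. The inequality in
(\ref{mbound}) is (\ref{P}) with $\psi=s$. Taking $\psi=\chi$ in (\ref{v}) gives
$\int\nabla s\cdot\nabla\chi=0$, that is, $m(h,1)=0$.

So $\Delta s$ is a distribution of total mass zero supported in $\overline B$.
Consequently $\Gamma*\Delta s$ is $O(|y|^{1-d})$ at infinity and its gradient is
$O(|y|^{-d})$. The function $s-\Gamma*\Delta s$ is harmonic in $\RR^d$ with
square integrable gradient, so it is constant. Subtracting this constant from
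$s$, we obtain the decay and (\ref{far}).

If $w$ is the difference of two such functions $s$, then
$\nabla\cdot\gamma\nabla w=0$ in $\RR^d$, $w=O(|y|^{1-d})$ and
$\nabla w=O(|y|^{-d})$. Testing with $\chi(y/t)w(y)$ and letting $t\to\infty$
shows that $w$ has zero energy, so $w=0$ outside $V_1$. This uniqueness makes
$m$ well defined and bilinear. It also gives $m(1,f)=0$, since $s=0$ will do
for $h=1$. \qed

We now return to the scale $\ep\le c_0/6$. For $h,f\in X_{3\ep}$ set
\[
m^\ep(h,f)=\ep^{d-2}m\bigl(h(\ep\,\cdot),f(\ep\,\cdot)\bigr).
\]
Because $m$ vanishes on constants, we may subtract $h(0)$ and $f(0)$ before
applying (\ref{mbound}). Hence $|m^\ep(h,f)|\le C\ep^d\|h\|\|f\|$ for
$h,f\in X$. An integration by parts in (\ref{m}) gives
$m(h,f)=-\int_A(2\nabla s\cdot\nabla\chi+s\Delta\chi)f$. Thus $m^\ep(h,\cdot)$ is
integration against a smooth function supported in $V_{2\ep}$, and it commutes
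with differentiation and integration in a parameter. In particular
\[
(T^\ep h)(x)=m^\ep\bigl(h,R(x,\cdot)\bigr)
\]
is harmonic in $\Om$. By (\ref{bounds}), $T^\ep$ is an operator on $X$ of norm at
most $C\ep^d$. So $I+T^\ep$ is invertible on $X$ for $\ep<1/C$.

\begin{thm}\label{rep}
Let $\ep<1/C$ and $H=(I+T^\ep)^{-1}U\in X$. Then
\begin{equation}\label{exact}
(u_\ep-U)(x)=-m^\ep\bigl(H,N(x,\cdot)\bigr),\qquad x\in\p\Om .
\end{equation}
\end{thm}

\pf Let $s$ be the function that Lemma \ref{response} associates with
$H(\ep\,\cdot)$, and define
\[
u(x)=U(x)-m^\ep\bigl(H,R(x,\cdot)\bigr)+s(x/\ep),\qquad x\in\Om .
\]
This function is harmonic outside $\overline D$. In $V_{c_0}$ it equals
$H(x)+s(x/\ep)$, because $U-T^\ep H=H$. Hence
$\nabla\cdot\gamma_\ep\nabla u=0$ in $\Om$.

Up to an additive constant,
$\Gamma(x-\ep y)=\ep^{2-d}\Gamma(x/\ep-y)$. So for $|x|>3\ep$, (\ref{far}) reads
$s(x/\ep)=m^\ep(H,\Gamma(x-\cdot))$, and
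\[
u(x)=U(x)-m^\ep\bigl(H,N(x,\cdot)\bigr).
\]
By (\ref{N}), the Neumann data and the boundary mean of $N(\cdot,y)$ do not
depend on $y$. Since $m^\ep(H,1)=0$, the function $u$ has the same Neumann data
and boundary mean as $U$. Thus $u$ solves (\ref{u}). \qed

The right side of (\ref{exact}) is continuous in $x$. So $u_\ep-U$ has a value at
every point of $\p\Om$, even when $U$ is defined there only almost everywhere.

\section{Generalized Polarization Tensors}

This section recalls from \cite{AK03} the definitions of the coefficients in
(\ref{final}) and expresses them through $m$ and $R$.

The single layer potential
$\Scal_B\phi(x)=\int_{\p B}\Gamma(x-y)\phi(y)\,d\sigma(y)$ of
$\phi\in L^2(\p B)$ belongs to $H^1_{\rm loc}(\RR^d)$ and satisfies
$\Delta\Scal_B\phi=\phi\,d\sigma$. Its exterior and interior normal derivatives
are $\p_\nu^\pm\Scal_B\phi=(\pm\frac12I+\Kcal_B^*)\phi$, where $\Kcal_B^*$ is the
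Neumann--Poincar\'e operator \cite{V84}. Put $\lambda=\frac{k+1}{2(k-1)}$, with
$\lambda=\frac12$ for $k=\infty$. For multi-indices with $|i|,|j|\ge1$, the
\emph{generalized polarization tensors} are
\begin{equation}\label{M}
M_{ij}=\int_{\p B}y^j\phi_i\,d\sigma,\qquad\text{where}\quad
(\lambda I-\Kcal_B^*)\phi_i=\frac1{i!}\,\nu\cdot\nabla y^i .
\end{equation}
For $k=\infty$ the right side of the last equation must be replaced by its
mean-free part, and $\phi_i$ is taken with mean zero. The existence of the
$\phi_i$ is part of this definition (see \cite{V84,EFV92}); we use only the
equation they satisfy. Replacing $B$ by $rB$ multiplies $M_{ij}$ by
$r^{d-2+|i|+|j|}$, so our normalization of $B$ does not affect the terms of
(\ref{final}).

\begin{lem}\label{gpt}
For harmonic polynomials $h$ and $f$,
\[
m(h,f)=\sum_{|i|,|j|\ge1}\frac1{j!}\,\p^ih(0)\,M_{ij}\,\p^jf(0).
\]
\end{lem}

\pf Let $\phi=\sum_{|i|\ge1}\p^ih(0)\phi_i$. Then
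$(\lambda I-\Kcal_B^*)\phi=\p_\nu h$; this holds for $k=\infty$ too, as $\p_\nu h$
has mean zero. So $w=h+\Scal_B\phi$ satisfies
$\p_\nu^\pm w=(\lambda\pm\frac12)\phi$.

If $k$ is finite, this gives $\p_\nu^+w=k\,\p_\nu^-w$ and
$\int\phi=(k-1)\int\p_\nu^-w=0$. If $k=\infty$, it shows that $w$ is constant in
$B$, and $\int\p_\nu^+w=\int\phi=0$. In both cases
$\nabla\cdot\gamma\nabla w=0$ and $\Scal_B\phi=O(|y|^{1-d})$. We may therefore
take $s=\Scal_B\phi$ in Lemma \ref{response}, so that
$m(h,f)=\int_{\p B}f\phi\,d\sigma$. It remains to write $f$ as a sum of
monomials. \qed

Next, let $\Dcal_\Om w(x)=\int_{\p\Om}\p_{\nu_y}\Gamma(x-y)\,w(y)\,d\sigma(y)$.
For $1\le p\le n$, the matrix $\Pcal_p$ acts on vectors $(v_l)_{|l|\le n}$ by
\begin{equation}\label{Pp}
(\Pcal_pv)_l=\sum_{|i|+|j|=p+1}\frac1{j!}\,v_i\,M_{ij}\,
\p_x^l\Dcal_\Om\bigl(\p_z^jN(\cdot,z)\bigr)(x)\Big|_{x=z=0}.
\end{equation}
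Here and below such sums run over $|i|,|j|\ge1$. The matrices $\Qcal_p$ are
defined by
\begin{equation}\label{Q}
\Bigl(I+\sum_{p=1}^n\ep^{d+p-1}\Pcal_p\Bigr)^{-1}
=I+\sum_{p=1}^n\ep^{d+p-1}\Qcal_p+O(\ep^{d+n}).
\end{equation}
For $|j|\ge1$, the function $w=\p_z^jN(\cdot,z)$ has zero Neumann data, and
$\Gamma*\Delta w=-\p_z^j\Gamma(\cdot-z)$. Green's representation formula thus
reads $w=\Dcal_\Om w-\p_z^j\Gamma(\cdot-z)$ in $\Om$. In other words,
\begin{equation}\label{DN}
\Dcal_\Om\bigl(\p_z^jN(\cdot,z)\bigr)(x)=\p_z^jR(x,z),\qquad x\in\Om .
\end{equation}

\section{Derivation of the Convergent Asymptotic Formula}

We prove Theorem \ref{main} by expanding (\ref{exact}) in powers of $\ep$.

For $h\in X$, let $h_a$ be the homogeneous part of degree $a$ of its Taylor
series at $0$. It is a harmonic polynomial, and the Cauchy estimates for
harmonic functions give $\|h_a\|_3\le C^a\|h\|$ for $a\ge1$. For $\ep<1/C$ we
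therefore have $h(\ep\,\cdot)=\sum_a\ep^ah_a$ in $X_3$. By (\ref{mbound}) and
Lemma \ref{gpt},
\begin{equation}\label{series}
m^\ep=\sum_{p\ge1}\ep^{d+p-1}m_p,\qquad |m_p(h,f)|\le C^p\|h\|\|f\|,
\end{equation}
where
\begin{equation}\label{mp}
m_p(h,f)=\sum_{a+b=p+1}m(h_a,f_b)
=\sum_{|i|+|j|=p+1}\frac1{j!}\,\p^ih(0)\,M_{ij}\,\p^jf(0).
\end{equation}
Hence $T^\ep=\sum_{p\ge1}\ep^{d+p-1}T_p$, where $(T_ph)(x)=m_p(h,R(x,\cdot))$ and
$\|T_p\|\le C^p$. Collecting powers of $\ep$ in the geometric series
$\sum_r(-T^\ep)^r$, we get
\begin{equation}\label{inv}
(I+T^\ep)^{-1}=I+\sum_{p\ge1}\ep^{d+p-1}Q_p,\qquad \|Q_p\|\le C^p .
\end{equation}
The bound holds, with a larger $C$, because this series is majorized by that of
the scalar function $(1-\sum_{p\ge1}C^p\ep^{d+p-1})^{-1}$, which is analytic at
$0$.

Let $Jh=(\p^lh(0))_{|l|\le n}$. Comparing (\ref{mp}) with (\ref{Pp}) and
(\ref{DN}), we see that $JT_p=\Pcal_pJ$ for $p\le n$. Now $Q_p$ is a
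noncommutative polynomial in $T_1,\dots,T_p$, and by (\ref{Q}) the matrix
$\Qcal_p$ is the same polynomial in $\Pcal_1,\dots,\Pcal_p$. Therefore
\begin{equation}\label{JQ}
JQ_p=\Qcal_pJ,\qquad 1\le p\le n .
\end{equation}

Inserting (\ref{series}) and (\ref{inv}) in (\ref{exact}) gives, for
$x\in\p\Om$,
\begin{equation}\label{all}
(u_\ep-U)(x)=-\sum_{q\ge1}\ep^{d+q-1}\,
m_q\Bigl(U+\sum_{p\ge1}\ep^{d+p-1}Q_pU,\ N(x,\cdot)\Bigr).
\end{equation}
By (\ref{bounds}), (\ref{series}) and (\ref{inv}), this is an absolutely
convergent power series in which the coefficient of $\ep^r$ is at most
$C^r\|g\|_{L^2(\p\Om)}$ in absolute value. After enlarging $C$, the terms of
degree at least $d+n$ add up to at most $(C\ep)^{d+n}\|g\|_{L^2(\p\Om)}$.

In the remaining terms, write out $m_q$ by (\ref{mp}), so that
$q=|i|+|j|-1$. A term containing $U$ itself has degree less than $d+n$ exactly
when $|i|+|j|\le n+1$. A term containing $Q_pU$ has degree less than $d+n$
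exactly when $p\le n+2-|i|-|j|-d$. For these terms (\ref{JQ}) gives
$\p^i(Q_pU)(0)=(\Qcal_pJU)_i$. They are therefore precisely the terms displayed
in (\ref{final}), and Theorem \ref{main} is proved. \qed

For $n\le d$ the sum over $p$ in (\ref{final}) is empty. In particular, $n=1$
gives the formula of \cite{FV89,CMV98}:
\[
(u_\ep-U)(x)=-\ep^d\sum_{|i|=|j|=1}\p^iU(z)\,M_{ij}\,\p_z^jN(x,z)+O(\ep^{d+1}).
\]

We end with a remark on several inhomogeneities $z_\alpha+\ep B_\alpha$ whose
centers are at least $2c_0$ apart and at least $2c_0$ from $\p\Om$. Let
$m_\alpha^\ep$ be the corresponding forms. Take one unknown harmonic function
$H_\alpha$ on each ball $\{|x-z_\alpha|<c_0/2\}$, and solve
\[
H_\alpha(x)+m_\alpha^\ep\bigl(H_\alpha,R(x,\cdot)\bigr)
+\sum_{\beta\ne\alpha}m_\beta^\ep\bigl(H_\beta,N(x,\cdot)\bigr)=U(x).
\]
The operator on the left is again $I+O(\ep^d)$. The proof of Theorem \ref{rep}
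gives $(u_\ep-U)(x)=-\sum_\alpha m_\alpha^\ep(H_\alpha,N(x,\cdot))$ on $\p\Om$.
As above, this is a convergent power series in $\ep$, and it includes all the
interactions between the inhomogeneities.

\end{document}
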